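\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\re}{\mathrm{Re}}

\title{Non-factorizable NNLO QCD Corrections to Electroweak\\ Higgs Boson Plus Three Jet Production at High Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The non-factorizable next-to-next-to-leading order (NNLO) QCD corrections to Higgs boson plus three jet production in vector boson fusion are computed at leading power in the high-energy expansion. The result is fully differential, exact in the number of colors, and covers quark and gluon initiated channels with a hard third jet. It is expressed through one-dimensional integrals of logarithms and dilogarithms. We obtain the transverse momentum spectrum of a rapidity plateau between the tagging jets, and all logarithms of the veto scale in the non-factorizable $\mathcal O(\alpha_s^3)$ correction to the central jet veto probability.
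\end{abstract}

\section{Introduction}

Vector boson fusion (VBF), $qq\to qqH$, is among the main processes through which ATLAS and CMS measure the couplings of the Higgs boson; see Ref.~\cite{review} for a review. Its two tagging jets are widely separated in rapidity, and at lowest order little radiation falls between them. A central jet veto (CJV) therefore removes much of the QCD background~\cite{BPZ}. The signal lost to the veto is given by the ratio of the three jet ($Hjjj$) cross section, with one jet in the gap, to the two jet ($Hjj$) cross section.

The denominator of this ratio is well studied. Factorizable corrections, in which the two quark lines do not interact strongly with each other, are known differentially at NNLO~\cite{NNLO} and inclusively at one order higher~\cite{N3LO}. Liu, Melnikov and Penin obtained the non-factorizable NNLO corrections in the high-energy, or eikonal, limit and showed that Glauber gluon exchange enhances them by $\pi^2$~\cite{LMP}. Later work added analytic results~\cite{analytic}, real emission at $\mathcal O(\alpha_s^2)$~\cite{ABM}, the first power correction~\cite{LMQ} and running coupling effects~\cite{BLM}. Ingredients for an exact two-loop $Hjj$ calculation have recently appeared~\cite{exact}.

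The numerator is known to next-to-leading order (NLO). The dominant corrections were computed in Ref.~\cite{FHZ}, and the complete ones, including gluon exchange between the lines, by Campanario, Figy, Pl\"atzer and Sj\"odahl~\cite{CFPS}. At that order non-factorizable terms are very small within VBF cuts~\cite{FHZ,ABM}. Beyond it, they have to our knowledge been treated only for soft radiation at leading logarithmic accuracy. Forshaw and Sj\"odahl showed that Glauber phases induce radiation into the gap from $\mathcal O(\alpha_s^3)$ on~\cite{FS}, and Becher et al.\ have resummed the associated super-leading logarithms~\cite{Becher}. At this accuracy the hard scale in the logarithm must be chosen by hand.

Here we compute the non-factorizable part of the NNLO, $\mathcal O(\alpha_s^3\alpha_{EW}^3)$, $Hjjj$ cross section in the limit used in Ref.~\cite{LMP}, with no soft or collinear approximation for the third jet. This requires the square of the one-loop $2\to4$ amplitude and the interference of the two-loop amplitude with the tree. We do not compute the factorizable NNLO terms, whose ingredients are those of jet production in deep inelastic scattering~\cite{DIS}.

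The amplitudes and loop integrals are derived in Section~\ref{details}. Section~\ref{results} gives the cross sections and their consequences for the CJV, and Section~\ref{concl} contains our conclusions.

\section{Calculational Details}
\label{details}

\paragraph{Kinematics.}
We consider the $t$-channel topologies in which each of two massless quark lines radiates a weak boson $V$ of mass $M$. Higgs-strahlung, identical-flavor interference and weak bosons attached to closed quark loops are not included. The partonic energy is taken to infinity at fixed masses and transverse momenta, with the Higgs boson far in rapidity from both quark lines.

Transverse vectors are written as complex numbers, $v=v_x+iv_y$. Only scalar products $\re(\bar uv)$ will be needed, so we may represent the vector $\vec v/|v|^2$ by $1/v$. Line 1 moves in the plus direction and undergoes $q\to q(p)\,g(k)$ or $g\to q(p)\,\bar q(k)$, where the parton $k$ takes a fraction $z$ of the plus momentum. The quark of line 2 leaves with transverse momentum $p'$. We define
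\begin{equation}
P=p+k=-p'-p_H,\qquad \kappa=k-zP,\qquad
D(\ell)=\frac{1}{(|\ell|^2+M^2)(|\ell+p_H|^2+M^2)},
\end{equation}
and $D_0=D(P)$. The Born $Hjj$ cross section for tagging jets $P$ and $p'$ is
\begin{equation}
d\sigma_B=\frac{g_{HVV}^2\,g_1^2g_2^2}{64\pi^5}\,D_0^2\;dy_H\,d^2p_H\,d^2P ,
\end{equation}
where $g_i^2=(g_{L,i}^2+g_{R,i}^2)/2$ contains the weak couplings of line $i$. The number of colors is $N$, and $C_F=(N^2-1)/(2N)$.

\paragraph{Contributing terms.}
Our starting point is the standard leading-power factorization of high-energy scattering~\cite{BKS,Balitsky,RS}. The cluster of partons moving along either beam interacts with the rest of the event only by exchanging vector bosons of purely transverse virtuality. It crosses their fields instantaneously, with the transverse positions, large momentum components and helicities of its partons unchanged. Each parton acquires a Wilson line from the gluon field.

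Count the exchanged gluons attached to one cluster, in the amplitude and its conjugate together. If there is none, the term is factorizable. If there is one, the color average vanishes. A non-factorizable term thus needs two attachments on each cluster, which cost $g_s^4$. Producing a third parton costs at least another $g_s^2$.

The non-factorizable three jet cross section therefore vanishes at leading power at NLO. At NNLO these couplings exhaust the available $g_s^6$. There are no further emissions or loops, and no counterterms. What remains is the three parton final state with one exchanged gluon on each side of the cut, or two on the same side. The third parton belongs to one of the clusters or is a central gluon.

\paragraph{Amplitudes.}
Measure transverse positions from the quark of line 2. Let $\xi_1$ and $\xi_2$ be the positions of the partons $p$ and $k$, so that their parent is at $\xi_0=(1-z)\xi_1+z\xi_2$. The weak field multiplies a quark at $\xi$ by $\phi(\xi)$, the Fourier transform of $D$, and an antiquark by $-\phi(\xi)$. The Wilson line of a parton with color charge $T^c$ is
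\begin{equation}
U(\xi)=\exp\left[-i\alpha_s\,T^c\otimes t^c\int\frac{d^2r}{\pi}\,
\frac{e^{i\vec r\cdot\vec\xi}}{|r|^2+\lambda^2}\right],
\end{equation}
where $t^c$ acts on line 2 and $\lambda$ is an infrared regulator. The second-order term is only needed in interference with the tree. There the trace on line 2 gives $\delta^{cd}/(2N)$, so the ordering of the generators is immaterial.

An incoming quark can split before or after it crosses the fields. An incoming gluon has no weak charge and must split before. The amplitudes are
\begin{align}
q\to qg:&\quad \psi_q(\xi_2-\xi_1)\left[\phi(\xi_1)\,U(\xi_1)\,t^b\,U^{ab}_{\rm adj}(\xi_2)-\phi(\xi_0)\,t^a\,U(\xi_0)\right],\label{eq:swq}\\
g\to q\bar q:&\quad \psi_g(\xi_2-\xi_1)\left[\phi(\xi_1)-\phi(\xi_2)\right]U(\xi_1)\,t^a\,U^\dagger(\xi_2),\label{eq:swg}
\end{align}
with $\psi_{q,g}$ the light-front splitting wave functions. This is the construction used for forward dijet production, e.g.\ in Ref.~\cite{Marquet}, with the weak vertex inserted.

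For $z\to0$ the gluon may be formed faster than the weak field is crossed. In that case, however, $\xi_1=\xi_0$, and $\phi$ is an overall colorless factor whose time of action does not matter. Equation~\eqref{eq:swq} thus also covers a central gluon on either side of the Higgs boson.

In momentum space $\psi_{q,g}$ is a $z$-dependent spin factor contracted with $\vec v/|v|^2$, where $v$ is the relative momentum of the splitting. A late splitting has $v=\kappa$. An early one has $v=k-r$, where $r$ is the total momentum that parton $k$ receives from exchanged gluons. If the weak boson hits the antiquark, one has instead $v=-(p-r)$, with $r$ received by the quark.

The spin sum yields $\delta^{ij}$ times the splitting function
\begin{equation}
P_q(z)=C_F\,\frac{1+(1-z)^2}{z},\qquad P_g(z)=\frac{z^2+(1-z)^2}{2},
\end{equation}
plus a chirality-dependent term $\propto i\epsilon^{ij}$. The latter drops out, since all color traces and transverse vectors below are real. Removing the spin factor, we write the amplitude as
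\begin{equation}
D_0\left[\mathcal A_0\otimes 1-i\alpha_s\,\mathcal A_1^c\otimes t^c-\tfrac12\alpha_s^2\,\mathcal A_2^{cd}\otimes t^ct^d\right].
\end{equation}
At tree level $\mathcal A_0=t^aJ_i$, with
\begin{equation}
J_q=\frac1k-\frac1\kappa,\qquad J_g=\frac1k+\frac1p .
\end{equation}
The sum of the leading order (LO) and non-factorizable NNLO cross sections is then
\begin{equation}
d\sigma_i=d\sigma_B\,\frac{\alpha_s}{2\pi^2}\,P_i(z)\,dz\,d^2k
\left[\,|J_i|^2+\frac{\alpha_s^2}{2N}\,F_i\right],\qquad
F_i=\frac{\re\,{\rm tr}\,(\mathcal A_1^{c\dagger}\mathcal A_1^c-\mathcal A_0^\dagger\mathcal A_2^{cc})}{{\rm tr}\,(t^at^a)} .
\label{eq:master}
\end{equation}
For $i=g$, $d\sigma_B$ refers to the incoming quark that would give the same outgoing quark.

\paragraph{Reduction.}
Expanding the Wilson lines gives integrals with $n$ exchanged gluons, $j$ of which shift the argument of the wave function:
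\begin{equation}
I_{nj}(k)=\int\prod_{l=1}^n\frac{d^2r_l}{\pi(|r_l|^2+\lambda^2)}\;
\frac{D(P-r_1-\dots-r_n)}{D_0}\;\frac{1}{k-r_1-\dots-r_j}.
\end{equation}
For $j=0$ one has $I_{n0}=\chi_n/k$, where $\chi_{1,2}$ are the $Hjj$ integrals of Ref.~\cite{LMP}. As $\lambda\to0$ they obey
\begin{equation}
\chi_1=\ln\frac{Q_*^2}{\lambda^2},\qquad Q_*^2\equiv M^2e^{f_1},\qquad
\chi\equiv\chi_1^2-\chi_2=f_1^2-f_2 ,
\end{equation}
with finite functions $f_{1,2}$ quoted in Eq.~\eqref{eq:f12} below. The other integrals reduce to three finite functions,
\begin{equation}
\{G_0,G_1,G_2\}(k)=\int\frac{d^2r}{\pi}\,\frac{D(P-r)}{D_0}\,\frac{1}{k\,(k-r)\,\bar r}
\left\{1,\ \ln\frac{|r|^2}{|k|^2},\ \ln\frac{|r-k|^2}{|k|^2}\right\}.
\label{eq:G}
\end{equation}
To see this, use $1/(k-r)=1/k+r/[k(k-r)]$. At two loops, integrate over $w=r_1$ at fixed $r=r_1+r_2$. For $\lambda\to0$ the regulator is equivalent to removing discs of radius $\lambda$ around $r_l=0$. The case $j=1$ contains
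\begin{equation}
\frac{1}{\bar w\,(k-w)\,|r-w|^2}=\frac{1}{(k-r)\,\bar r}
\left[\frac1{w-k}-\frac1{w-r}\right]\left[\frac1{\bar w}-\frac1{\bar w-\bar r}\right].
\end{equation}
For large $R$, $\int_{|w|<R}d^2w/[\pi(w-u)(\bar w-\bar v)]=\ln(R^2/|u-v|^2)$, with $|u-v|$ replaced by $\lambda$ if $u=v$. The product of brackets hence integrates to $\ln[|r|^2|r-k|^2/(\lambda^2|k|^2)]$. The case $j=2$ contains $\int d^2w/(\pi|w|^2|r-w|^2)$, which by the same formula equals $(2/|r|^2)\ln(|r|^2/\lambda^2)$. With $L=\ln(|k|^2/\lambda^2)$ we obtain
\begin{equation}
I_{11}=\frac{\chi_1}{k}+G_0,\qquad
I_{21}=\frac{\chi_2}{k}+LG_0+G_1+G_2,\qquad
I_{22}=\frac{\chi_2}{k}+2LG_0+2G_1 .
\end{equation}

The charges of the two daughter partons satisfy $2T_q\cdot T_g=-N$ in Eq.~\eqref{eq:swq} and $2T_q\cdot T_{\bar q}=1/N$ in Eq.~\eqref{eq:swg}. The quark channel amplitudes are therefore
\begin{equation}
\begin{aligned}
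\mathcal A_1^c&=t^ct^aI_{10}+[t^a,t^c]\,I_{11}-t^at^c\,\chi_1/\kappa
=t^at^c\,\chi_1J_q+[t^a,t^c]\,G_0,\\
\mathcal A_2^{cc}&=t^a\left[C_FI_{20}-NI_{21}+NI_{22}-C_F\chi_2/\kappa\right]
=t^a\left[C_F\chi_2J_q+N(LG_0+G_1-G_2)\right].
\end{aligned}
\label{eq:Aq}
\end{equation}
In the gluon channel they are
\begin{equation}
\begin{aligned}
\mathcal A_1^c&=t^ct^a\left[I_{10}(k)+I_{11}(p)\right]-t^at^c\left[I_{11}(k)+I_{10}(p)\right]\\
&=[t^c,t^a]\,\chi_1J_g+t^ct^aG_0(p)-t^at^cG_0(k),\\
\mathcal A_2^{cc}&=t^a\sum_{k,p}\Big[C_FI_{20}+\frac{I_{21}}{N}+C_FI_{22}\Big]
=t^a\Big[N\chi_2J_g+\sum_{k,p}\Big(N(LG_0+G_1)+\frac{G_2}{N}\Big)\Big],
\end{aligned}
\label{eq:Ag}
\end{equation}
where $\sum_{k,p}$ adds the term with $k$ replaced by $p$ at fixed $P$.

\paragraph{Loop integrals.}
Combine the two weak propagators with a Feynman parameter $x$, and set
\begin{equation}
m^2=M^2+x(1-x)|p_H|^2,\qquad b=-P-xp_H,\qquad a=b+k .
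\end{equation}
The shift $w=r+b$ gives
\begin{equation}
G_n=-\frac{1}{kD_0}\int_0^1dx\,E_n,\qquad
\{E_0,E_1,E_2\}=\int\frac{d^2w}{\pi}\,
\frac{\big\{1,\ \ln\frac{|w-b|^2}{|k|^2},\ \ln\frac{|w-a|^2}{|k|^2}\big\}}{(|w|^2+m^2)^2\,(w-a)(\bar w-\bar b)} .
\label{eq:Edef}
\end{equation}
We introduce the abbreviations
\begin{equation}
\begin{gathered}
A=m^2+|a|^2,\qquad B=m^2+|b|^2,\qquad S=m^2+a\bar b,\qquad \tau=\frac{m^2|k|^2}{AB},\\
\ell_A=\ln\frac{A}{m^2},\qquad \ell_B=\ln\frac{B}{m^2},\qquad h=\frac1A+\frac1B-\frac1{m^2},\\
Z=\Li\Big(1-\frac SA\Big)+\Li\Big(1-\frac SB\Big)-\Li\Big(1-\frac S{m^2}\Big)+\ln\tau\,\ln\frac{S}{m^2}-\frac{\pi^2}{6},
\end{gathered}
\end{equation}
with principal branches throughout. The integrals are
\begin{align}
E_0&=-\frac{\ln\tau}{S^2}-\frac{h}{S},\label{eq:E0}\\
E_1&=\frac{\frac12\ln^2\tau+(1+\ell_A)\ln\tau-Z}{S^2}
-\frac1S\left[\Big(\frac1{m^2}-\frac1B\Big)(\ln\tau+\ell_A)+\frac{\ell_B}{B}\right],\label{eq:E1}\\
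E_2&=E_1\big|_{A\leftrightarrow B}=E_1+E_0\ln\frac AB-\frac{A-B}{ABS}\,\ln\tau .\label{eq:E2}
\end{align}

We prove these formulas with Liouville's theorem. Fix $b\neq0$, regard $k=a-b$ as a function of $a$, and let $\bar\partial=\partial/\partial\bar a$. Since $\bar\partial\,(w-a)^{-1}=-\pi\delta^2(w-a)$, the integrals in Eq.~\eqref{eq:Edef} satisfy
\begin{equation}
\bar\partial E_0=-\frac{1}{\bar kA^2},\qquad \bar\partial E_1=-\frac{E_0}{\bar k}\qquad(k\ne0).
\label{eq:de}
\end{equation}
On the other hand, $\bar\partial S=0$ and $A=S+a\bar k$ imply
\begin{equation}
\bar\partial\ln\tau=\frac{S}{\bar kA},\qquad
\bar\partial(\ln\tau+\ell_A)=\frac1{\bar k},\qquad
\bar\partial h=-\frac{a}{A^2},\qquad
\bar\partial Z=\ell_A\,\bar\partial\ln\tau .
\end{equation}
It follows that the right-hand sides of Eqs.~\eqref{eq:E0} and \eqref{eq:E1} also satisfy Eq.~\eqref{eq:de}, away from the half-line $S\le0$.

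The half-line is not singular. One has $\tau=(1-S/A)(1-S/B)/(1-S/m^2)$, and near $S\le0$ the reflection formula for the dilogarithm gives
\begin{equation}
Z=\Li\Big(\frac S{m^2}\Big)-\Li\Big(\frac SA\Big)-\Li\Big(\frac SB\Big)
+\ell_A\ln\Big(1-\frac SA\Big)+\ell_B\ln\Big(1-\frac SB\Big),
\end{equation}
which has no cut there. These two identities also give $\ln\tau=-hS+\mathcal O(S^2)$ and $Z=-(h+\ell_A/A+\ell_B/B)S+\mathcal O(S^2)$. The poles at $S=0$ therefore cancel in both expressions.

The difference between each integral and its proposed value is thus holomorphic for $a\ne b$. It grows at most like $\ln^2|k|$ at $a=b$, so it is entire. It tends to zero as $a\to\infty$, so it vanishes. The case $b=0$ follows by continuity. Finally, complex conjugation combined with $a\leftrightarrow b$ turns the integral $E_1$ into $E_2$, exchanges $A$ and $B$, and leaves $S$ and $\tau$ fixed. This proves Eq.~\eqref{eq:E2}.

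\paragraph{Limits.}
With $\Lambda=\ln[B^2/(m^2M^2)]$ and $\rho=B/m^2-1$, the two jet functions in Eq.~(9) of Ref.~\cite{LMP} read, after a Landen transformation,
\begin{equation}
\begin{aligned}
f_1&=\int_0^1\frac{dx}{D_0B^2}\,(\Lambda+\rho-1),\\
f_2&=\int_0^1\frac{dx}{D_0B^2}\Big[\Lambda^2+2(\rho-1)\Lambda-2(1+\rho)\ell_B+2\Li(-\rho)+\frac{\pi^2}{3}\Big].
\end{aligned}
\label{eq:f12}
\end{equation}
For $k\to0$ one has $A,S\to B$. Then $B^2E_0$ and $2B^2E_1$ become the two brackets in Eq.~\eqref{eq:f12}, with $\Lambda$ replaced by $\Lambda+\ln(M^2/|k|^2)$. Using $\int_0^1dx/B^2=D_0$, we find
\begin{equation}
G_0\to-\frac{X}{k},\qquad G_1,G_2\to-\frac{X^2-\chi}{2k},\qquad
X(k)\equiv\chi_1-L=\ln\frac{Q_*^2}{|k|^2},
\label{eq:soft}
\end{equation}
up to relative corrections of order $|k|$ times logarithms.

The weak vertex can also be switched off, by taking $D(\ell)\propto\delta^2(\ell)$. The one-loop amplitude in Eq.~\eqref{eq:Aq} then becomes proportional to
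\[
\frac{1}{|P|^2}\Big\{t^at^cJ_q+[t^a,t^c]\Big(\frac1{k-P}-\frac1k\Big)\Big\}.
\]
For $z\to0$ this reproduces the known high-energy amplitude for $qq\to qqg$~\cite{Lipatov}.

\section{Results}
\label{results}

We insert Eqs.~\eqref{eq:Aq} and \eqref{eq:Ag} into Eq.~\eqref{eq:master}. In units of ${\rm tr}(t^at^a)$, the structures $t^at^c$ and $t^ct^a$ have squared norm $C_F$ and overlap $-1/(2N)$. The regulator enters only through $\chi_1^2-\chi_2=\chi$ and $\chi_1-L=X$, and so cancels. The non-factorizable NNLO correction is
\begin{equation}
d\sigma_i^{\rm nf}=d\sigma_B\,\frac{\alpha_s^3}{4\pi^2N}\,P_i(z)\,F_i\;dz\,d^2k ,
\label{eq:main}
\end{equation}
with
\begin{align}
F_q={}&C_F\,\chi\,|J_q|^2+N|G_0|^2+N\,\re\big[\bar J_q\,(XG_0-G_1+G_2)\big],\label{eq:Fq}\\
F_g={}&N\chi\,|J_g|^2+C_F\big(|G_0(k)|^2+|G_0(p)|^2\big)+\frac1N\,\re\big[\overline{G_0(k)}\,G_0(p)\big]\nonumber\\
&+\re\Big[\bar J_g\sum_{k,p}\Big(N(XG_0-G_1)-\frac{G_2}{N}\Big)\Big],\label{eq:Fg}
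\end{align}
and with the $G_n$ given by Eqs.~\eqref{eq:Edef}--\eqref{eq:E2}. This is our main result. The same formulas hold for antiquarks, and their mirror images describe splittings of line 2. By Eq.~\eqref{eq:E2}, the integrands of the quark channel contain no dilogarithms other than those in $\chi$.

Collinear factorization tests both the integrals and the color algebra. When the third parton becomes collinear to the beam, $k\to0$ at fixed $z$, Eq.~\eqref{eq:soft} gives
\begin{equation}
\begin{aligned}
|k|^2F_q&\to C_F\chi+NX^2-NX^2=C_F\chi,\\
|k|^2F_g&\to N\chi+C_FX^2-\frac N2(X^2+\chi)+\frac{X^2-\chi}{2N}=C_F\chi .
\end{aligned}
\end{equation}
In the final-state collinear limit $\kappa\to0$, likewise, $|\kappa|^2F_q\to C_F\chi$. In all three cases the relative correction tends to $\alpha_s^2\chi\,(N^2-1)/(4N^2)$, which is the $Hjj$ result of Ref.~\cite{LMP}.

\paragraph{The third jet in the gap.}
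Away from these limits the correction is not a rescaling of the LO distribution. When the gluon rapidity $y$ moves into the gap, $z\to0$ and $J_q$ vanishes, but $G_0$ does not. With $dz/z=dy$,
\begin{equation}
\frac{d\sigma^{\rm nf}}{dy\,d^2k}\to d\sigma_B\,\frac{\alpha_s^3C_F}{2\pi^2}\,|G_0|^2
=d\sigma_B\,\frac{\alpha_s^3C_F}{2\pi^2|k|^2D_0^2}\left|\int_0^1dx\Big(\frac{\ln\tau}{S^2}+\frac hS\Big)\right|^2 .
\label{eq:plateau}
\end{equation}
This is a non-negative plateau in rapidity, valid for hard as well as soft $k$.

The substitution $r\to k-r$ in Eq.~\eqref{eq:G} shows that the mirror image of $kD_0G_0$ is its complex conjugate. The calculations based on line 1 and on line 2 therefore give the same plateau, which is a further check. To cover the whole rapidity range, one uses Eq.~\eqref{eq:Fq} above some central rapidity and its mirror image below it. The dependence on the dividing point is power suppressed.

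\paragraph{The veto probability.}
Fix the tagging jets, with rapidities $y_1>y_2$. Veto jets with $|k|>Q_0$ in a rapidity window of width $Y$ that lies between the two jet cones. For a soft gluon at any such rapidity, Eq.~\eqref{eq:soft} gives
\begin{equation}
F_q\to C_F\,\chi\,|J_q|^2+\frac{NX^2}{|k|^2}\;\re\,\frac{1}{1-zP/k}.
\label{eq:Fsoft}
\end{equation}
Here $|zP/k|=e^{y-y_1}$, so the azimuthal average of the last factor is $1$ for $y<y_1$ and $0$ for $y>y_1$. The soft plateau thus extends exactly to the tagging jets.

In the ratio $P_{\rm veto}=d\sigma_{Hjjj}/d\sigma_{Hjj}$, the first term of Eq.~\eqref{eq:Fsoft} cancels against the non-factorizable correction to the denominator. The terms neglected in Eq.~\eqref{eq:Fsoft} are integrable at $k=0$. Integrating the second term, we obtain the non-factorizable $\mathcal O(\alpha_s^3)$ contribution
\begin{equation}
\delta P_{\rm veto}^{\rm nf}=\frac{\alpha_s^3C_F}{6\pi}\,Y\,\ln^3\frac{Q_*^2}{Q_0^2}
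+\big(\text{terms finite as }Q_0\to0\big),\qquad Q_*^2=M^2e^{f_1}.
\label{eq:veto}
\end{equation}
The coefficient of the cubic logarithm agrees with the expansion of Eqs.~(3.1) and (3.2) of Ref.~\cite{FS}. Equation~\eqref{eq:veto} also determines the quadratic and linear logarithms, which are both absorbed into the scale $Q_*$. The finite remainder follows from integrating Eq.~\eqref{eq:main} with the chosen jet definition.

The scale $Q_*$ does not depend on the partonic energy, and its logarithmic mean can be found exactly. Average $\chi_1$ over all $P$ and $p'$ with the Born weight $D_0^2$. Each quark line contributes the factor $\int_0^1dx\,M^2/[M^2+x(1-x)|r|^2]=\theta/\sinh\theta$, where $|r|=2M\sinh(\theta/2)$. Hence
\begin{equation}
\langle\chi_1\rangle=\int_{\epsilon}^\infty d\theta\,\frac{\theta^2(\cosh\theta+1)}{\sinh^3\theta},\qquad \epsilon=\frac{\lambda}{M}\to0 .
\end{equation}
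After integration by parts, the two terms give $\frac32-\ln2\epsilon$ and $\frac32+\ln(2/\epsilon)-\frac74\zeta_3$. Thus $\langle f_1\rangle=3-\frac74\zeta_3\approx0.90$, and the geometric mean of $Q_*$ before cuts is $1.57\,M$.

To illustrate the size of these effects, take $p_H=0$ and $|P|=M=M_W$, for which Eq.~\eqref{eq:f12} gives $Q_*=2M_W$. At $Q_0=25$ GeV the cubed logarithm in Eq.~\eqref{eq:veto} is then four times larger than with the hard scale $M_W$, one of the choices made in Ref.~\cite{Becher}.

One may also compare with the LO soft emission rate. Midway between the tagging jets each line contributes $|J_q|^2\simeq e^{-\Delta y}/|k|^2$, where $\Delta y=y_1-y_2$, so that
\begin{equation}
\frac{d\sigma^{\rm nf}}{d\sigma^{\rm LO}}\simeq\frac{\alpha_s^2}{4}\,e^{\Delta y}\,\ln^2\frac{Q_*^2}{|k|^2}.
\end{equation}
At the same phase space point, with $|k|=M_W/4$, $\Delta y=4.5$ and $\alpha_s=0.118$, this ratio is about $5$. The large value reflects the exponential suppression of the LO rate in the middle of the gap, where the higher-order factorizable terms must be included as well. These numbers are values of the asymptotic formulas at one point, and are not fiducial predictions.

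\section{Conclusions}
\label{concl}

We have obtained the non-factorizable NNLO corrections to VBF Higgs boson plus three jet production at leading power in the high-energy limit, Eqs.~\eqref{eq:main}--\eqref{eq:Fg}. They are finite for three resolved jets and can be added to a factorizable calculation as weights on the three parton phase space. Gluon exchange between the quark lines is power suppressed at NLO but not at NNLO, so its smallness at NLO does not bound its effect on the CJV. It produces the plateau of Eq.~\eqref{eq:plateau}, which exceeds the LO rate in the middle of a wide gap. The soft limit fixes the hard scale of the $\mathcal O(\alpha_s^3)$ Glauber term in the veto probability.

This is not yet a complete NNLO prediction for the LHC. That will require the factorizable terms, integration over parton distributions and cuts, and an assessment of power corrections, which change the corresponding $Hjj$ result by about $20\%$~\cite{LMQ}.

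\end{document}
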